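# Exact switching intensities in quasi-phase-matched materials at arbitrary domain length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat unseeded Type I second-harmonic generation in a quasi-phase-matched crystal without averaging over the grating. We prove that for every domain length $L_d$ below the coherence length $L_c$ there is a separatrix intensity at which the conversion rises from wall to wall and tends to exactly 100%. An exact sum rule gives bounds that hold at any field strength. For small $\epsilon=1-L_d/L_c$ the separatrix intensity is locally unique and equals the estimate of Bang, Graversen, and Corney multiplied by $1+\epsilon^2/3+O(\epsilon^3)$. For short domains it exceeds that estimate by a factor that grows as $\pi^{-2}\ln^2(L_c/L_d)$.

---

Quasi-phase-matching (QPM) restores the transfer of power in a mismatched $\chi^{(2)}$ crystal by reversing the sign of the nonlinearity at regular intervals [1]. The unmatched harmonics of the grating act on the average field as a cubic nonlinearity [2]. In the averaged model, complete conversion of the fundamental wave (FW) to the second harmonic (SH) therefore occurs at one particular intensity. Across this separatrix the phase shift of the FW per conversion period jumps by $\pi$, which can be used for all-optical switching [3]. Bang, Graversen, and Corney [4] noticed that an unseeded physical field corresponds to a seeded average field, and so lowered the predicted switching intensity by a factor of 5.3. Their formula comes from first-order perturbation theory for $L_d\approx L_c$ and was checked by simulation.

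Other work has followed the depleted fields domain by domain, and has optimized the domain lengths or let them vary along the crystal [5–7]. Numerical studies show that shortened domains improve the conversion at high intensity [8]. All grating harmonics have been summed in the cascading limit, where the conversion is weak [9]. To our knowledge it has not been shown that a strictly periodic grating gives complete conversion in the unaveraged equations, and the error of the formula of Ref. [4] is unknown.

In this letter we prove that the separatrix intensity exists for all $L_d<L_c$. We bound it, find the first nonzero correction to Ref. [4], and obtain its behavior for short domains. The existence proof is a shooting argument in the spirit of Ważewski [10]. It uses reversibility, a standard tool for finding homoclinic orbits of maps [11]. The bounds rest on classical Sturm comparison.

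We use the lossless plane-wave model of Ref. [4],

$$i\frac{dE_1}{dz}+G\chi_1E_1^*E_2e^{i\Delta kz}=0,\qquad i\frac{dE_2}{dz}+G\chi_2E_1^2e^{-i\Delta kz}=0,\tag{1}$$

with $E_2(0)=0$. The grating function $G$ equals $+1$ in the first domain and changes sign at each wall $z=nL_d$. The couplings are $\chi_j=\omega d_{\rm eff}/(n_jc_0)$, where $n_j$ are the refractive indices and $c_0$ is the speed of light. The intensity $I=\frac12\eta_0(n_1|E_1|^2+n_2|E_2|^2)$ is conserved, $\eta_0$ being the vacuum admittance. We take $\Delta k=\pi/L_c>0$, since $(E_1,E_2)\to(E_1^*,-E_2^*)$ reverses its sign. The problem has two parameters,

$$\rho=\frac{L_d}{L_c},\qquad g^2=\frac{I}{I_*},\qquad\text{where}\quad I_*=\frac{\eta_0n_2}{2}\left(\frac{\pi}{\chi_1L_d}\right)^2 .\tag{2}$$

In these units the switching intensity of Ref. [4] is

$$I_{\rm B}=(1-\rho)I_* .\tag{3}$$

The FW never vanishes, because its equation is linear and homogeneous in $E_1$ and $E_1^*$. We may thus define

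$$w=x+iy=G\sqrt{n_2/n_1}\;\frac{E_2E_1^*e^{i\Delta kz}}{E_1|E_1(0)|}.$$

The fraction of the intensity left in the FW is $v=1-|w|^2$. With $t=\pi z/L_d$ each domain has length $\pi$. At a wall $w\to-w$, and between the walls

$$w'=i\rho w+ig(1-2|w|^2-w^2).\tag{4}$$

It follows that $x'=-y(\rho-2gx)$ and $v'=-2gyv$. Hence $H=v(\rho-2gx)$ is constant in each domain, and

$$v'^2=4g^2v^2(1-v)-(\rho v-H)^2,\qquad v''=\rho H-(\rho^2-4g^2)v-6g^2v^2.\tag{5}$$

For $0<H<\rho$ the orbits of Eq. (4) are nested ovals around the origin. They are symmetric about the real axis and cross each half-axis once per period, counterclockwise. The oval $H=\rho$ passes through the origin and otherwise lies in $x<0$. Its period is [1]

$$T_0=\frac{2r}{g}\,{\rm K}(r^4),\qquad \rho r=2g(1-r^2),\quad 0<r<1,\tag{6}$$

where ${\rm K}(m)$ is the complete elliptic integral of the first kind.

We need two properties of the ovals. First, *the period $T(H)$ is strictly decreasing.* The extremes $v_\pm$ of $v$, taken at the two ends of the oval, both increase with $H$. The third root of the cubic in Eq. (5), $v_3=1-\rho^2/(4g^2)-v_+-v_-$, therefore decreases. The claim follows from

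$$T=\frac2g\int_0^{\pi/2}\frac{d\varphi}{\sqrt{v_-\cos^2\varphi+v_+\sin^2\varphi-v_3}},$$

which also shows that $T$ is smooth up to $H=\rho$.

Second, *the time $S(H)$ spent in $x<0$ satisfies $dS/dH>0$ for $0<H<\rho$.* Let $x=-\xi$ be the left end of the oval, so that $H=(1-\xi^2)(\rho+2g\xi)$ and $d\xi/dH<0$. Putting $x=-\xi k$ gives

$$S=2\int_0^1\frac{dk}{\sqrt{(1-k)(\rho+2g\xi k)\left[\rho(1+k)+2g\xi(1+k+k^2)-2g/\xi\right]}},$$

and the radicand has a positive $\xi$-derivative.

Let $w_n$ be the value just after wall $n$, with $w_0=0$, and let $H_n$ be the invariant in the domain that follows. We write $X_n+iY_n=2gv_nw_n$ and $h_n=v_n-v_{n+1}$. Then $H_n=\rho v_n-X_n$ and $H_{n-1}=\rho v_n+X_n$, so that

$$H_{n-1}-H_n=2X_n,\qquad \rho h_n=X_n+X_{n+1},\qquad \frac{v_{n+1}}{v_n}=\frac{\rho-2gx_n}{\rho+2gx_{n+1}}.\tag{7}$$

We consider $T_0>\pi$, which means that the first domain holds less than one conversion cycle. We follow $\theta=\arg w$ continuously from $\theta(0^+)=\pi/2$ and subtract $\pi$ at each wall. A solution is called *direct* if

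$$0<\theta_n<\pi/2\quad\text{for all }n\ge1 .$$

The SH then passes one maximum in each domain, and by Eq. (7) it grows from wall to wall. Moreover $0<H_n<\rho$ for $n\ge1$. Indeed, $H_n\le0$ would keep $x\ge\rho/2g$ throughout the domain and give $\theta_{n+1}<0$.

*A direct solution converts completely.* Suppose instead that $v_n\to v_\infty>0$. By Eq. (7) we have $x_n\to0$, while $y_n$ has a positive limit and $H_n$ decreases to some $H_\infty\in(0,\rho)$. Let $\tau_n$ and $\tilde\tau_n$ be the times that the flow (4) needs to carry $w_n$ and $-w_n$ to the imaginary axis. Both equal $x_n/(\rho y_n)+O(x_n^2)$, and

$$\pi=\tau_n+S(H_n)-\tilde\tau_{n+1}.$$

Thus $S(H_\infty)=\pi$ and

$$\tau_{n+1}-\tau_n=S(H_n)-S(H_\infty)+O(x_{n+1}^2).$$

Since $H_n-H_\infty>2X_{n+1}$ and $dS/dH>0$, the right side is positive for large $n$. This contradicts $0<\tau_n\to0$. Hence $v_n\to0$, and $v\le v_n$ within each domain. A direct solution is therefore the exact counterpart of the separatrix of Refs. [3,4].

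To find one, we sort the other solutions by the first index $N$ with $\theta_N\notin(0,\pi/2)$. We call the point $(g,\rho)$ *short* if $\theta_N\le0$ and *long* if $\theta_N\ge\pi/2$. Both sets are open. The angles depend continuously on the parameters, because the orbits with $H<\rho$ avoid the origin, so only the two cases of equality need attention.

If $\theta_N=0$, the preceding domain ended at the left end of its oval, which requires $\pi\le T(H_{N-1})/2$. Since $H_N<H_{N-1}$, either $H_N\le0$ or $T(H_N)/2>\pi$. In both cases $\theta_{N+1}<0$, so all nearby points are short.

If $\theta_N=\pi/2$, then $N\ge2$, because the first oval lies in $x\le0$. Equation (4) is invariant under $(t,w)\to(-t,w^*)$, and $-w_N=w_N^*$. The next domain thus retraces the mirror image of the preceding one. This gives $\theta_{N+1}=\pi-\theta_{N-1}>\pi/2$, so all nearby points are long.

Points with $T_0\ge2\pi$ are short, with $N=1$. Points with $T_0=\pi+\sigma$ and small $\sigma>0$ are long. To see this, note that $w_1=ig\sigma+O(\sigma^2)$ lies in the first quadrant and that $H_1=\rho-2\rho|w_1|^2$. Hence $T(H_1)=T_0+O(\sigma^2)$. Since $y'=g+O(|w|)$, the point $w_1$ lies a time $\sigma+O(\sigma^2)$ past the right end of its oval. The orbit therefore reaches $w_1^*$ after the time

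$$T(H_1)-2\sigma+O(\sigma^2)=\pi-\sigma+O(\sigma^2)<\pi .$$

By then it has crossed the negative imaginary axis, so $\theta_2>\pi/2$.

An interval cannot be split into two disjoint nonempty open sets. Every parameter path from $T_0\ge2\pi$ to $T_0=\pi$ thus contains a direct point. At fixed $\rho<1$, Eq. (6) gives $T_0\to2\pi/\rho$ as $g\to0$ and $T_0\to0$ as $g\to\infty$. At fixed $I$ and $\Delta k$ it gives $T_0\propto1/L_d$. We conclude:

*For every $L_d<L_c$ there is an intensity at which unseeded conversion is direct, and hence complete. Likewise, for every intensity and every $\Delta k\ne0$, some strictly periodic grating gives complete conversion.*

At fixed $\rho<1$ the direct values of $g$ form a closed set that stays away from zero. We define the switching intensity $I_{\rm s}=g_{\rm s}^2I_*$ by the least of them.

We next derive a sum rule. Take a direct solution, measure $t$ from wall $n$, and set

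$$D(t)=v(t)-v(\pi-t),\qquad s(t)=v(t)+v(\pi-t),\qquad 0\le t\le\pi/2 .$$

The function $v$ is symmetric about its single minimum in the domain. That minimum lies beyond $\pi/2$, since $v_{n+1}<v_n$. Hence $D>0$ for $t<\pi/2$. Equation (5) gives

$$D''+qD=0,\qquad q=\rho^2-4g^2+6g^2s,\tag{8}$$

with $D(0)=h_n$, $D'(0)=Y_{n+1}-Y_n$, and $D(\pi/2)=0$. Define $C_n=-D'(0)/D(0)$. Since $Y_0=0$ and $Y_n\to0$, summation yields

$$\sum_{n\ge0}h_nC_n=0,\qquad Y_n=\sum_{j\ge n}h_jC_j,\qquad \sum_{n\ge0}h_n=1.\tag{9}$$

Picone's identity, $\psi'^2-q\psi^2=D^2[(\psi/D)']^2+(\psi^2D'/D)'$, shows that

$$C_n=\min_\psi\int_0^{\pi/2}(\psi'^2-q\psi^2)\,dt,\qquad\psi(0)=1,\quad\psi(\pi/2)=0.\tag{10}$$

Thus $C_n$ decreases when $q$ increases. For constant $q<4$ the minimum is $c(q)=\sqrt q\cot(\pi\sqrt q/2)$.

Equation (5) also gives $s'''+qs'=-6g^2DD'$. Combining this with Eq. (8), and using $s'=D=0$ at $\pi/2$, we get $s''D-s'D'=-2g^2D^3$. We divide by $D^2$ and integrate twice from $s'(0)=-(Y_n+Y_{n+1})$. The result is

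$$s(0)-s(t)=(Y_n+Y_{n+1})J+g^2h_n^2J^2\ge0,\qquad J(t)=\frac1{h_n}\int_0^tD\,dt .\tag{11}$$

From these relations we now show that *every direct solution, at any intensity, satisfies*

$$F(g)\equiv g^2\left(6e^{-g/2-g^2/3}-4\right)<1-\rho^2<2g^2+4g^4 .\tag{12}$$

The right inequality is trivial if $\rho^2+8g^2\ge4$. Otherwise Eq. (11) gives

$$q\le q_n\equiv\rho^2-4g^2+6g^2(v_n+v_{n+1})<4,$$

so $C_n\ge c(q_n)$. By the product formulas for the sine and cosine, $c(q)$ is $(1-q)/(4-q)$ times a positive decreasing function, whose value at $q=1$ is $3\pi/4$. Hence

$$c(q)\ge\frac{3\pi}4\,\frac{1-q}{4-q}.$$

This lower bound is concave, so its midpoint sum over the steps $h_n$ is at least its integral. Equation (9) then gives

$$\int_0^1\frac{3\,dv}{4-\rho^2+4g^2-12g^2v}\ge1 .$$

On integration this becomes $4-\rho^2-2g^2\le6g^2\coth(2g^2)<3+4g^4$, as claimed.

For the left inequality we put $\psi=\cos t$ in Eq. (10) and use Eq. (9):

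$$1-\rho^2+4g^2\ge6g^2\sum_nh_n\langle s\rangle,\qquad\langle f\rangle=\frac4\pi\int_0^{\pi/2}f\cos^2t\,dt .\tag{13}$$

The modulus $|w|$ changes at a rate of at most $g$, and $|(\ln v)'|\le2g|w|$. Integrating inward from the two walls gives

$$s(t)\ge e^{-g^2t^2}[f(v_n)+f(v_{n+1})],\qquad f(v)=v\,e^{-2gt\sqrt{1-v}} .$$

Since $f$ is convex, its trapezoidal sum is at least its integral. Jensen's inequality with the weight $2v\,dv$ then gives $\sum_n h_ns(t)\ge\exp(-16gt/15-g^2t^2)$. We apply Jensen's inequality once more to the average over $t$, with $\langle t\rangle=\pi/4-1/\pi<15/32$ and $\langle t^2\rangle=\pi^2/12-1/2<1/3$. This completes the proof of Eq. (12).

The right inequality bounds $I_{\rm s}$ from below. The left one bounds it from above: *if $\rho<1$ and $F(\hat g)\ge1-\rho^2$, then $g_{\rm s}<\hat g$.* To see this, raise $g$ from zero to $\hat g$ and then raise $\rho$, stopping as soon as $T_0=\pi$. This path contains a direct point, and Eq. (12) excludes the second leg. Furthermore $F>0$ for $0<g\le0.58$. For $L_d\ge L_c$ there is thus no direct solution below $I_*/3$.

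We turn to the regime of Ref. [4], in which $\gamma=g^2$ is small. All error terms below are uniform in $n$. Equation (12) gives $1-\rho=O(\gamma)$. Hence $q=1+O(\gamma)$ and $C_n=O(\gamma)$. Equations (9) and (7) then give $Y_n=O(\gamma v_n)$, $y_n=O(g)$, and $h_n=O(g)$. Introduce

$$p=q_n-1=O(\gamma),\qquad\alpha=\gamma(Y_n+Y_{n+1})=O(\gamma^2),\qquad\beta=\gamma^2h_n^2=O(\gamma^3).$$

Equations (8) and (11) combine into the closed problem

$$J'''+(1+p-6\alpha J-6\beta J^2)J'=0,\qquad J(0)=0,\quad J'(0)=1,\quad J'(\pi/2)=0,$$

with $C_n=-J''(0)$. At $p=\alpha=\beta=0$ the solution is $J=\sin t$, and $\partial J'(\pi/2)/\partial C_n=-1$. By the implicit function theorem, $C_n$ is a fixed analytic function of $(p,\alpha,\beta)$ near the origin.

For $\alpha=\beta=0$ this function is $c(1+p)$. By Eq. (10), its derivatives with respect to $\alpha$ and $\beta$ at the origin are $6\int_0^{\pi/2}\sin t\cos^2t\,dt=2$ and $6\int_0^{\pi/2}\sin^2t\cos^2t\,dt=3\pi/8$. Thus

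$$\frac4\pi C_n=-p-\frac{p^2}4+\frac8\pi\alpha+\frac32\beta+b_1p^3+b_2p\alpha+O(\gamma^4),\tag{14}$$

with constants $b_1$ and $b_2$ that will drop out.

Write $p=P+12\gamma\zeta_n$, where $P=\rho^2-1+2\gamma$ and $\zeta_n=(v_n+v_{n+1}-1)/2$. The sums in Eq. (9) are midpoint sums over $v$. They are exact for linear functions and have error $O(\gamma)$ for smooth ones. To first order they give

$$P=O(\gamma^2),\qquad Y_n=\tfrac{3\pi}2\gamma v_n(1-v_n)+O(\gamma^2).$$

Inserting this in Eq. (14) gives $4C_n/\pi=-P-12\gamma\zeta_n+\gamma^2(6-60\zeta_n^2)+O(\gamma^3)$. Summing again, we find $P=\gamma^2+O(\gamma^3)$ and

$$Y_n=\tfrac\pi2\gamma v_n(1-v_n)\left[3+10\gamma(v_n-\tfrac12)\right]+O(\gamma^3).\tag{15}$$

At third order, the terms with $b_1$ and $b_2$ and the correction in Eq. (15) are odd in $\zeta_n$ to leading order. They contribute only $O(\gamma^4)$ to the sum rule. For the remaining terms we use the exact sums

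$$\sum_n h_n\zeta_n^2=\frac{1-M}{12},\qquad\sum_n h_n\left[v_n(1-v_n)+v_{n+1}(1-v_{n+1})\right]=\frac{1-M}3,$$

where $M=\sum_n h_n^3$. The sum rule becomes

$$P=\gamma^2\left[-3(1-M)+4(1-M)+\tfrac32M\right]+O(\gamma^4)=\gamma^2(1+M/2)+O(\gamma^4).$$

To evaluate $M$ we integrate Eq. (4) across one domain to first order,

$$w_{n+1}=w_n+2g(1-2|w_n|^2+w_n^2)+O(g^2).\tag{16}$$

This shows that $X_{n+1}-X_n=O(\gamma)$. Together with Eq. (7) and $X_n^2=4\gamma v_n^2(1-v_n)-Y_n^2$, it gives $h_n^2=16\gamma v^2(1-v)+O(\gamma^2)$ at the midpoint $v$ of the step. Hence $M=4\gamma/3+O(\gamma^2)$, and

$$\rho^2=(1-\gamma)^2+\tfrac23\gamma^3+O(\gamma^4).\tag{17}$$

The upper bound on $g_{\rm s}$ shows that $g_{\rm s}\to0$ as $\epsilon=1-\rho\to0^+$. We may therefore invert Eq. (17), which gives

$$\boxed{\,I_{\rm s}=I_{\rm B}\left[1+\frac{\epsilon^2}3+O(\epsilon^3)\right].\,}\tag{18}$$

A first-order theory would be expected to have a relative error of order $\epsilon$, but that term cancels.

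*For sufficiently small $\epsilon>0$, $I_{\rm s}$ is the only direct intensity below $I_*/3$.* By Eq. (12), any such intensity has small $g$. Suppose that $g$ and $g+\delta g$ are both direct, with $\delta g\ge0$. Equation (17) gives $\delta g=O(g^7)$.

Since $y_n=O(g)$, Eq. (16) shows that the error $e_n=x_n-\tanh2gn$ obeys

$$e_{n+1}=[1-2g(x_n+\tanh2gn)]e_n+O(g^2).$$

A product of $k$ consecutive brackets is $O(e^{-gk})$, so $e_n=O(g)$. The remainder in Eq. (16) is analytic. Its derivatives with respect to $x$ and $y$ are $O(g^2)$, and its $g$-derivative is $O(g)$. The differences between the two solutions therefore satisfy

$$\begin{aligned}\delta x_{n+1}&=[1-4g\tanh2gn+O(g^2)]\,\delta x_n+O(g^2|\delta y_n|+\delta g),\\ \delta y_{n+1}&=[1+4g\tanh2gn+O(g^2)]\,\delta y_n+O(g^2|\delta x_n|+g\,\delta g).\end{aligned}$$

We sum the first equation forward from $\delta x_0=0$. We sum the second backward from infinity, using that $\delta y_n$ is bounded. This gives

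$$\sup|\delta x_n|=O(g\sup|\delta y_n|+\delta g/g),\qquad \sup|\delta y_n|=O(g\sup|\delta x_n|+\delta g).$$

Hence $\delta x_n=O(\delta g/g)$ and $\delta y_n=O(\delta g)$. The last relation in Eq. (7) then gives $v_n=O(e^{-gn})$ and $\delta v_n=O(ne^{-gn}\delta g)$. Consequently $\sum_n|\delta h_n|=O(\delta g/g^2)$, while $\delta p=O(g\,\delta g)$ and both $\delta\alpha$ and $\delta\beta$ are $O(g^3\delta g)$.

The sum rule reads exactly $P=\sum_n h_nR_n$, with $R_n=4C_n/\pi+p$. By the analyticity behind Eq. (14), $R_n=O(g^4)$ and $\delta R_n=O(g^3\delta g)$. Thus $\delta P=O(g^2\delta g)$. On the other hand $\delta P\ge4g\,\delta g$ at fixed $\rho$. For small $g$ this forces $\delta g=0$.

As an example we take the LiNbO$_3$ sample of Ref. [4], with a FW wavelength of 1.064 µm, $d_{\rm eff}=30$ pm/V, $n_1=2.2$, $n_2=2.23$, and $L_d=8.8$ µm. Then $\epsilon=0.0075$ and $I_*=5.8$ TW/cm². Equation (12), with $\hat g^2=0.0088$ for the upper bound, guarantees that $I_{\rm s}$ lies between 42 and 52 GW/cm². Equation (18) gives 43.7 GW/cm², with a leading relative correction of only $2\times10^{-5}$. This accounts for the close agreement between Eq. (3) and the simulations reported in Ref. [4].

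The sum rule also gives the length scale of the conversion and the short-domain limit. Equation (13) implies $\rho^2-4g^2\le1$. Since $s\to0$ for large $n$, Eq. (10) gives

$$C_n\to\lambda\coth(\pi\lambda/2),\qquad\lambda^2=4g^2-\rho^2,$$

where $\lambda$ may be imaginary. By Eq. (9), $2gy_n=Y_n/v_n$ has the same limit. Hence $(2gx_n)^2\to\rho^2-\lambda^2/\sinh^2(\pi\lambda/2)$, which cannot be negative. With Eq. (7) we obtain

$$\cosh\nu\equiv\frac{\rho\sinh(\pi\lambda/2)}\lambda\ge1,\qquad\frac{v_{n+1}}{v_n}\to e^{-2\nu}.\tag{19}$$

The residual FW intensity thus decays over the length $L_d/2\nu$, which is about 25 µm in the example. As one would expect, $\nu$ is the linear parametric gain per domain, known from transfer-matrix theory [12].

Now let $\rho\to0$. The inequality in Eq. (19) forces $g\to\infty$ and bounds $g$ from below. The condition $T_0>\pi$ bounds it from above, through Eq. (6) and ${\rm K}(m)=\frac12\ln[16/(1-m)]+o(1)$ as $m\to1$. Every direct solution therefore satisfies

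$$\ln(4g/\rho)-o(1)\le\pi g\le\ln(16g/\rho)+o(1).$$

Solving for $g$ gives

$$I_{\rm s}=\frac{I_*}{\pi^2}\left[\ln\frac{L_c}{L_d}+\ln\ln\frac{L_c}{L_d}+O(1)\right]^2 .\tag{20}$$

Equation (3) saturates at $I_*$ in this limit, so extrapolating it underestimates the switching intensity by an unbounded factor. Because $I_*\propto L_d^{-2}$, this regime concerns weakly mismatched crystals with long domains. With the material constants above, $L_d=1$ mm gives $I_*=0.45$ GW/cm².

The separatrix is thus a property of the physical equations (1) for all $L_d<L_c$, and complete conversion does not require an aperiodic grating. We have proved uniqueness only near $L_d=L_c$, and have not excluded direct solutions above $I_*/3$ when $L_d\ge L_c$. The $\pi$ phase jump and the optimal crystal length of Refs. [3,4] were not rederived here. As in Ref. [4], the model omits loss and the Kerr nonlinearity of the material, which would have to be included in the design of a device.

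**References**

1. J. A. Armstrong, N. Bloembergen, J. Ducuing, and P. S. Pershan, Phys. Rev. **127**, 1918 (1962).
2. C. B. Clausen, O. Bang, and Yu. S. Kivshar, Phys. Rev. Lett. **78**, 4749 (1997).
3. A. Kobyakov, F. Lederer, O. Bang, and Yu. S. Kivshar, Opt. Lett. **23**, 506 (1998).
4. O. Bang, T. W. Graversen, and J. F. Corney, Opt. Lett. **26**, 1007 (2001); arXiv:nlin/0101052.
5. K. C. Rustagi, S. C. Mehendale, and S. Meenakshi, IEEE J. Quantum Electron. **18**, 1029 (1982).
6. L.-M. Zhao *et al.*, EPL **99**, 34002 (2012).
7. B. Yang *et al.*, Sci. Rep. **6**, 27457 (2016).
8. D.-F. Zhang, L.-J. Qian, K. Wang, and H.-Y. Zhu, "Influence of cascaded nonlinear phase shifts on second-harmonic generation in high-intensity pumped QPM structures," Chin. Phys. Lett.
9. M. Conforti, Opt. Lett. **39**, 2427 (2014); arXiv:1402.6915.
10. T. Ważewski, Ann. Soc. Polon. Math. **20**, 279 (1947).
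11. W.-X. Qin and X. Xiao, Nonlinearity **20**, 2305 (2007).
12. E. V. Makeev and A. S. Chirkin, arXiv:physics/0309116.
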